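\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fV}{\mathfrak V}
\newcommand{\sA}{\mathsf A}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
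\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Quadric threefolds with an $\fA_5$-action]
{A short classification of the $\fA_5$-Mori models of quadric threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pinardin and Zhang proved that a smooth quadric threefold on which $\fA_5$
acts without fixed points has exactly two equivariant Mori models: itself and
a cubic with five singular points. We give a shorter proof that can be checked
by hand. For the nonstandard action of $\fS_5$ we show that the quadric is the
only model, which sharpens and corrects their statement.
\end{abstract}

\maketitle

\section{Introduction}

Conjugacy classes of finite subgroups of the Cremona group
$\mathrm{Cr}_3(\bC)$ correspond to equivariant birational classes of rational
threefolds. One describes such a class by listing the Mori fibre spaces in it.
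Among the non-abelian simple groups that occur \cite{Pr}, the group $\fA_5$ has
a particularly rich geometry, see \cite{CS}. For smooth quadrics, the list was
found by Cheltsov, Sarikyan and Zhuang \cite{CSZ} for the permutation action of
$\fS_5$, and by Pinardin and Zhang \cite{PZ} for all actions of $\fA_5$ without
fixed points. Smooth cubics have since been treated in \cite{CKM}. The proof in
\cite{PZ}, the only one known to us, relies on explicit computations of orbits,
curves and singular surfaces on four threefolds. Our purpose is to give a
simpler one.

We work over $\bC$ and put $G=\fA_5$. As in \cite{PZ}, equivariance is
understood up to an automorphism of the group. There are two actions of $G$
without fixed points on a smooth quadric threefold.
\begin{enumerate}
\item The \emph{standard action} permutes the coordinates of
$$
X_1=\{x_1^2+\dots+x_5^2=0\}\subset\bP^4.
$$
\item The \emph{nonstandard action} is on
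$$
X_2=\{x_1+\dots+x_6=x_1^2+\dots+x_6^2=0\}\subset\bP^5,
$$
where $G=\mathsf{PSL}_2(\bF_5)$ permutes the coordinates as it permutes the
points of $\bP^1(\bF_5)$. It extends to $G'=\mathsf{PGL}_2(\bF_5)\simeq\fS_5$.
\end{enumerate}
The Cremona transformation centered at an orbit of five points maps $X_i$ to a
cubic threefold $Y_i$ with five singular points of type $\sA_i$. We prove the
following two results, which are \cite[Theorems 1.1 and 1.2]{PZ}.

\begin{theo}\label{main1}
Exactly two $G$-Mori fibre spaces are $G$-birational to $X_1$, namely $X_1$
and $Y_1$.
\end{theo}

\begin{theo}\label{main2}
Exactly two $G$-Mori fibre spaces are $G$-birational to $X_2$, namely $X_2$
and $Y_2$.
\end{theo}

For the larger group we obtain:

\begin{theo}\label{main3}
Every $G'$-Mori fibre space that is $G'$-birational to $X_2$ is
$G'$-isomorphic to $X_2$.
\end{theo}

The list in \cite[Theorem 1.3]{PZ} also contains $Y_2$, but the $G$-action on
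$Y_2$ does not extend to $G'$, see Remark~\ref{noS5}. In all three cases it
follows that the quadric is solid and that the action is not projectively
linearizable.

Like \cite{CSZ,PZ}, we use the Noether--Fano method. Four arguments replace
the classifications of \cite{PZ}.
\begin{itemize}
\item A large orbit of non-canonical centers forces an invariant curve to have
a small Hilbert function. This one observation serves on all four threefolds
(Lemmas~\ref{hilb} and~\ref{points}).
\item On $X_1$, a curve of centers would parametrize the roots of a family of
quintics with square discriminant. This excludes it without any discussion of
its genus or components (Lemma~\ref{X1curves}).
\item On the invariant K3 surfaces in $X_2$, big invariant classes of small
degree are nef. This treats smooth, singular and reducible curves at once
(Lemmas~\ref{nef} and~\ref{X2curves}).
\item On $Y_2$, a curve of centers would be cut out by quartics, by Nadel
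vanishing. So we need not decide which invariant curves exist
(Lemma~\ref{Y2curves}).
\end{itemize}
From \cite{PZ} we keep the pencil of K3 surfaces on $X_2$, the birational maps
used for untwisting, and a few short arguments that are credited where they
appear. No result of \cite{PZ} or \cite{CSZ} is assumed.

Section~\ref{s2} collects general tools, and Section~\ref{s3} contains what is
common to both actions. Sections~\ref{s4}--\ref{s7} determine the possible
centers on $X_1$, $Y_1$, $X_2$ and $Y_2$. The theorems are deduced in
Section~\ref{s8}.

\section{Preliminaries}\label{s2}

Let $W\subset\bP^4$ be a $G$-invariant quadric or cubic with terminal
singularities, whose class group is generated by the hyperplane class $H$. Then
$-K_W=rH$, with $r=3$ or $2$. Let $\cM\subset|nH|$ be an invariant mobile
linear system. We call $n/r$ its \emph{normalized degree}, and put
$$
D=\frac rn\,\cM,\qquad Z=\frac{r^2}{n^2}\,M_1\cdot M_2
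$$
for general $M_1,M_2\in\cM$. The cycle $Z$ has degree $18$ on a quadric and
$12$ on a cubic. Singularities of pairs involving a linear system are computed
from its base ideal, so the loci they define are invariant. Strict transforms
carry a tilde.

A \emph{center} is the image in $W$ of an exceptional divisor with negative
discrepancy for $(W,D)$. An irreducible curve $C$ is a center if and only if
$\mult_CD>1$. Hence the curves that are centers have total degree less than
$\deg Z$. A reduced curve is \emph{$G$-irreducible} if $G$ permutes its
components transitively. A \emph{curve of centers} is a $G$-irreducible curve
whose components are centers.

We use four standard theorems. The first also holds with $G'$ in place of $G$.

\begin{theo}[Noether--Fano, {\cite[Theorem 3.2.6]{CS}}]\label{NF}
Let $T\to B$ be a $G$-Mori fibre space. Let $\cM_T$ be a very ample system
$|-aK_T|$ if $B$ is a point, and otherwise the pullback of an invariant very
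ample complete system on $B$. Let $f\colon T\dashrightarrow W$ be
$G$-birational. If $\cM=f_*\cM_T$ has no centers, then $B$ is a point and $f$
is an isomorphism.
\end{theo}

\begin{theo}[{\cite[Theorem 3.1, Corollary 3.4]{Co}}]\label{corti}
If a smooth point $P\in W$ is a center, then $\mult_PZ>4$. If $(W,cD)$ is not
log canonical along a curve $C$, then $\mult_CZ>4/c^2$.
\end{theo}

\begin{theo}[Inversion of adjunction, {\cite[Theorem 5.50]{KM}}]\label{adj}
Let $F$ be a normal divisor with klt singularities on a smooth variety $T$, and
let $\Delta$ be an effective $\bQ$-divisor not containing $F$. Then
$(T,F+\Delta)$ is log canonical at a point of $F$ if and only if
$(F,\Delta|_F)$ is. In particular, if $F$ contains a non-canonical center of
$(T,\Delta)$, then $(F,\Delta|_F)$ is not log canonical along it.
\end{theo}

\begin{theo}[Nadel vanishing, {\cite[Section 9.4]{La}}]\label{nadel}
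Let $T$ be a normal projective Gorenstein variety, $\Delta$ a non-negative
rational multiple of a linear system of Cartier divisors, and $\cJ$ the
multiplier ideal of $(T,\Delta)$. If $L$ is Cartier and $L-K_T-\Delta$ is
ample, then $H^i(T,\cJ(L))=0$ for $i>0$. In particular, the non-klt locus of
$(T,\Delta)$ has at most $h^0(L)$ points if it is finite, and it is connected
if one can take $L=0$.
\end{theo}

Let $C$ be a reduced curve of degree $d$ in the smooth locus of $W$ that is a
local complete intersection. The exceptional divisor $E$ of its blowup
satisfies
\begin{equation}\label{blow}
H^2\cdot E=0,\qquad H\cdot E^2=-d,\qquad E^3=-rd+2\chi(\cO_C).
\end{equation}

The proper subgroups of $G$ are $\fA_4$, $\fD_5$, $\fS_3$, $\bZ/5$, the Klein
four-group $\fV$, $\bZ/3$, $\bZ/2$ and $1$. Their indices are
$5,6,10,12,15,20,30,60$. A finite group that acts faithfully on a smooth
irreducible curve and fixes a point acts faithfully on the tangent line there,
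so it is cyclic. Thus a nontrivial $G$-action on such a curve has only orbits
of length $12$, $20$, $30$ or $60$. The irreducible representations of $G$ have
dimensions $1,3,3,4,5$, and the last two are
$$
V_4=U\otimes U',\qquad V_5=\Sym^4U,
$$
where $U$ and $U'$ are the two-dimensional irreducible representations of the
binary icosahedral group.

Write $h_C$ for the Hilbert function of a reduced curve $C\subset\bP^4$. A
general hyperplane cuts $C$ in $\deg C$ points, and any $k+1$ points impose
independent conditions on forms of degree $k$. This gives the classical bound
\begin{equation}\label{growth}
h_C(k)-h_C(k-1)\geq\min(k+1,\deg C).
\end{equation}
We shall play it against the following upper bound, which extends the way an
orbit of ten points is excluded in \cite[Proposition 3.4]{CSZ}.

\begin{lemm}\label{hilb}
Let $\Sigma$ be a finite invariant set of smooth points of $W$ that are
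centers. Let $k$ be a positive integer with $k\deg Z\leq4|\Sigma|$. Then some
$G$-irreducible curve $C\subset W$ meets $\Sigma$ and has $h_C(k)\leq|\Sigma|$.
\end{lemm}

\begin{proof}
By Theorem~\ref{corti}, $\sum_{P\in\Sigma}\mult_PZ>k\deg Z$. So some component
$\Gamma$ of $Z$ satisfies $\sum_{P\in\Sigma}\mult_P\Gamma>k\deg\Gamma$, and so
do its translates. Let $C$ be their union. By B\'ezout's theorem, a form of
degree $k$ that vanishes on $\Sigma$ vanishes on $C$.
\end{proof}

\section{$\fA_5$-actions on quadric and cubic threefolds}\label{s3}

Let $X\subset\bP(V)=\bP^4$ be $X_1$ or $X_2$, so that $V=\mathbf1\oplus V_4$ or
$V=V_5$. In the standard case, the proper invariant subspaces of $\bP(V)$ are
the point $[1:1:1:1:1]$ and the hyperplane $\Pi=\{e_1=0\}$, where $e_k$ denotes
the $k$-th elementary symmetric polynomial. In the nonstandard case there are
none.

\subsection{Orbits of length five and the cubics}

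Under $\fA_4$, the space $V$ is the orthogonal sum of an irreducible
three-dimensional representation and the two-dimensional space $V^{\fV}$. The
latter is trivial in the standard case, and otherwise it is the sum of the two
characters of order $3$. The fixed locus of $\fV$ in $\bP(V)$ consists of the
line $\ell=\bP(V^\fV)$ and three points.

The two points of $\ell\cap X$ are fixed by $\fA_4$, which acts irreducibly on
their tangent spaces. Their orbits $\Sigma_5$ and $\Sigma_5'$ are the only
orbits of length $5$ in $X$. They are interchanged by an automorphism $\sigma$
of $X$ normalizing $G$. In the standard case $\sigma$ is the reflection in
$\Pi$. In the nonstandard case it is any element of $G'\setminus G$, because
$\fS_4$ interchanges the two characters of order $3$.

The orbit $\Sigma_5$ spans $\bP^4$. Take its points as coordinate points. Then
$G$ acts monomially, and $X=\{\sum_{i<j}c_{ij}y_iy_j=0\}$, with all
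$c_{ij}\neq0$ by double transitivity. The Cremona map $\gamma$ given by
$z_i=1/y_i$ sends $X$ equivariantly to the cubic
$$
Y=\Big\{z_1z_2z_3z_4z_5\sum_{i<j}\frac{c_{ij}}{z_iz_j}=0\Big\}
\subset\bP(V^\vee)\simeq\bP(V).
$$
This is $Y_1$ or $Y_2$. In the standard case we may assume that $G$ permutes
the $y_i$, and then $Y_1=\{e_3=0\}$. Neither cubic has a $G$-fixed point. The
coordinate planes cut out on $Y$ the union $\Lambda$ of the ten coordinate
lines.

\begin{lemm}\label{cubic}
\begin{enumerate}
\item The singular points of $Y$ are the five coordinate points.
\item Every other orbit in $Y_2$ has length at least $12$.
\item The singularities of $Y_i$ have type $\sA_i$, and $\ell\not\subset Y_i$.
\item One has $\Cl(Y)=\bZ H$, so $Y$ is a $G$-Mori fibre space.
\item The lines of $\Lambda$ are never centers.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) In the torus, $Y$ is isomorphic to $X$. Where only $z_5$ vanishes, the
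section $z_5=0$ is the smooth surface $\sum_{i\leq4}c_{i5}/z_i=0$. No point of
$Y$ has exactly two zero coordinates. Where only $z_3,z_4,z_5$ vanish, the
derivative with respect to $z_3$ is $c_{45}z_1z_2\neq0$. The coordinate points
are double points.

(2) Let $[v]\in Y_2$ be fixed by $\fS_3$, $\fD_5$ or $\fA_4$, acting on $v$ by
a character $\psi$. In each case the character table shows that $\psi^3=1$ and
that $\psi$ occurs once in $V_5$. The equation $f$ of $Y_2$ is invariant, so
$df_v$ is an equivariant map from $V_5$ to the character $\psi^{-2}=\psi$. It
kills $v$, so it is zero.

(3) On the chart $z_5=1$, the group $\fA_4$ acts linearly. Choose a coordinate
$w$ along $\ell$, and coordinates $u$ on the irreducible complement. The
quadratic part of the equation is semi-invariant, so it equals
$q(u)+\beta w^2$. It is nonzero and contains no square $z_i^2$, so its rank is
at least $2$. Hence $q\neq0$, and $q$ is nondegenerate by irreducibility. For
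$Y_1$ we have $e_3(w,w,w,w,1)=6w^2+4w^3$, so the point is a node. For $Y_2$,
the equation restricts to $\ell$ as a linear combination of the cubes of the
two eigencoordinates. By (2) it does not vanish at the second fixed point. So
it restricts to a nonzero multiple of $w^3$, and the type is $\sA_2$.

(4) The part of $X$ in the torus has trivial class group. Its complement in $Y$
consists of five irreducible hyperplane sections.

(5) The restriction of $D$ to $\{z_5=0\}$ has degree $6$, and this surface
contains six lines of $\Lambda$.
\end{proof}

After blowing up the five points on both sides, $\gamma$ becomes an isomorphism
away from the strict transforms of the coordinate planes. These planes lie in
neither $X$ nor $Y$, so the blowups of $X$ and $Y$ are isomorphic in
codimension one. In both directions, hyperplanes go to quartics and exceptional
divisors go to coordinate hyperplanes. Thus a divisor in $|nH|$ that vanishes
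to order $k$ along the five exceptional divisors is sent to a divisor in
\begin{equation}\label{cremona}
|(4n-5k)H|.
\end{equation}

The inequality in the next proof is due to \cite[Lemma 2.4]{ACPS} for smooth
points, to \cite[Theorem 3.10]{Co} for nodes, and to \cite[Section 8]{PZ} for
$\sA_2$-points. One argument covers the three cases.

\begin{lemm}\label{untwist5}
If a point of $\Sigma_5$, $\Sigma_5'$ or $\Sing(Y)$ is a center, then $\gamma$,
$\gamma\sigma$ or $\gamma^{-1}$, respectively, lowers the normalized degree of
$\cM$.
\end{lemm}

\begin{proof}
Let $\wt W\to W$ be the blowup of the point. It is smooth along the exceptional
divisor $E$. Either $E$ is a plane and has discrepancy $a=2$, or $E$ is an
irreducible quadric and $a=1$. The stabilizer $\fA_4$ preserves no line in $E$,
and fixes no point of $E$ except the vertex when $E$ is a cone. Let $m$ be the
order of $D$ along $E$, so that $\wt D|_E\equiv m\,\cO_E(1)$.

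Suppose that $m\leq a$. Then $(\wt W,\wt D)$ has a non-canonical center
$T\subsetneq E$. By Theorem~\ref{adj}, $T$ lies in the non-klt locus of
$(E,(1-\varepsilon)\wt D|_E)$ for small $\varepsilon>0$. The curves in this
locus have total degree less than $2$, so there are none. Since
$-K_E=(a+1)\cO_E(1)$, the locus is connected by Theorem~\ref{nadel}. Hence $E$
is a cone and $T$ is its vertex. Intersecting with a general ruling gives
$\mult_T\wt D\leq m\leq1$, which is impossible for a non-canonical center on a
smooth threefold.

So $m>a$. In the notation of \eqref{cremona}, on $X$ this says $k>2n/3$, that
is, $(4n-5k)/2<n/3$. On $Y$ it says $k>n/2$, that is, $(4n-5k)/3<n/2$.
\end{proof}

\subsection{Larger orbits of points}

\begin{lemm}\label{points}
Let $\Sigma$ be a finite invariant set of smooth points that are centers.
\begin{enumerate}
\item If $\Sigma\subset X$ and $|\Sigma|=5k\geq10$, then $\Sigma$ meets a
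$G$-irreducible curve in $X$ that lies in a hyperplane or has degree at most
$7$.
\item If $\Sigma\subset Y$ is an orbit of length at least $6$, then $Y$
contains an invariant curve of degree at most $3$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Lemma~\ref{hilb} gives a curve $C$ with $h_C(k)\leq5k$. Suppose that $C$
spans $\bP^4$ and that $\deg C\geq8$. Assume that the quadric sections of $X$
through $C$ form at least a pencil. They have no fixed component, for otherwise
$C$ would lie in the fixed hyperplane or in the moving ones. So two of them
meet in a curve of degree $8$. This curve is $C$, and the system is just a
pencil. In any case $h_C(2)\geq h^0(X,2H)-2=12$. By \eqref{growth},
$h_C(j)\geq5j+1$ for all $j\geq2$, a contradiction.

(2) Apply Lemma~\ref{hilb} with $k=\lfloor|\Sigma|/3\rfloor$. We have
$h_C(1)\geq4$. If $\deg C\geq4$, then \eqref{growth} gives $h_C(k)\geq4k-1$.
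This exceeds $|\Sigma|$ when $|\Sigma|$ is $6$, $10$, or at least $12$.
\end{proof}

\section{The standard action on the quadric threefold}\label{s4}

In this section $X=X_1=\{e_1^2=2e_2\}$, and $Q=X\cap\Pi=\bP(U)\times\bP(U')$.
Orbits in $Q$ have length $12$, $20$, $30$ or $60$. An element of order $5$ has
only isolated fixed points in $\bP^4$. Those on $X$ have as coordinates the
five fifth roots of unity, so they lie in $Q$.

\begin{prop}\label{X1}
Every center on $X_1$ is a point of $\Sigma_5\cup\Sigma_5'$.
\end{prop}

\begin{proof}
By Lemmas~\ref{Q} and~\ref{X1curves} below, a center is a point outside $Q$. So
the length of its orbit is divisible by $5$. An invariant curve that lies in a
hyperplane, or has degree less than $12$, is contained in $Q$. By
Lemma~\ref{points}, the length is $5$.
\end{proof}

\subsection{Curves and points inside $Q$}

\begin{lemm}\label{Pi}
Every invariant curve in $\Pi$ has degree at least $6$.
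\end{lemm}

\begin{proof}
A curve of degree at most $5$ lies in $Q$, since otherwise it would meet $Q$ in
at most $10$ points. Its equation is an invariant in
$\Sym^aU\otimes\Sym^bU'$ with $0<a+b\leq5$. The two factors are irreducible,
self-dual and not isomorphic, so there is no such invariant.
\end{proof}

The next argument is taken from \cite[Section 4.4]{PZ}.

\begin{lemm}\label{Q}
No center is contained in $Q$.
\end{lemm}

\begin{proof}
Otherwise the non-klt locus of $(Q,(1-\varepsilon)D|_Q)$ is nonempty for small
$\varepsilon>0$, by Theorem~\ref{adj}. As $D|_Q$ has degree $6$, this locus is
finite by Lemma~\ref{Pi}. By Theorem~\ref{nadel}, it has at most $h^0(Q,H)=4$
points, fewer than any orbit.
\end{proof}

\subsection{Invariant curves outside $Q$}

\begin{lemm}\label{X1curves}
No curve in $X_1$ is a center.
\end{lemm}

\begin{proof}
Let $C$ be a curve of centers. Then $C\not\subset Q$ and $\deg C<18$. Hence
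$\deg C=12$, and $C$ meets $Q$ transversally in an orbit of length $12$. The
invariant function $e_k/e_1^k$ on $C$ has poles only at these points. Their
order is at most $k$, and is divisible by $5$ because the stabilizers act
faithfully on the tangent lines of $C$. Therefore $e_3/e_1^3=a$ and
$e_4/e_1^4=b$ are constant on $C$, while $t=e_5/e_1^5$ has degree $60$.

Normalize $e_1=1$. A point of $C\setminus Q$ is then an ordering of the roots
of
$$
p_t(x)=x^5-x^4+\tfrac12x^3-ax^2+bx-t.
$$
For general $t$, the $120$ orderings form two $G$-orbits, and exactly one lies
on $C$. The other lies on the image $C'$ of $C$ under a transposition.
Comparing degrees, we see that $C+C'$ is the curve cut out by $e_4=be_1^4$ on
the surface $S=X\cap\{e_3=ae_1^3\}$.

The function $\prod_{i<j}(x_i-x_j)$ on $C$ is $G$-invariant, so it is a
rational function of $t$. Hence the discriminant of $p_t$, a quartic in $t$, is
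a square. Its order of vanishing at $t$ is $5$ minus the number of distinct
roots of $p_t$. The order is never $4$, since $[1:1:1:1:1]\notin X$. So $p_t$
has three distinct roots for two values of $t$, and five for all other values.
Each of the two values gives at least $20$ points of $C\cup C'$ fixed by
transpositions. Thus $|C\cap C'|\geq40$.

Every point of $C\cup C'$ has at least three distinct coordinates. So
$de_1,de_2,de_3$ are independent there, and $S$ is smooth along $C\cup C'$.
Write $D|_S=\alpha C+\beta C'+\Delta$, where $\Delta$ contains no component of
$C\cup C'$. Then $\alpha>1$, and $12(\alpha+\beta)\leq18$ gives
$\beta<\alpha$. Since $(C+C')\cdot C'=48$, we get the contradiction
$$
36=D\cdot C'\geq(\alpha-\beta)\,C\cdot C'+48\beta\geq40\alpha>40.\qedhere
$$
\end{proof}

\section{The standard action on the cubic threefold}\label{s5}

In this section $Y=Y_1=\{e_3=0\}$.

\begin{prop}\label{Y1}
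Every center on $Y_1$ is a singular point.
\end{prop}

\begin{proof}
Combine the two lemmas below.
\end{proof}

\subsection{Invariant curves}

\begin{lemm}\label{Y1curves}
Every invariant curve in $Y_1$ has degree at least $6$, and no curve is a
center.
\end{lemm}

\begin{proof}
Let $C$ be a $G$-irreducible curve of degree less than $12$. If $C\subset\Pi$,
then $\deg C\geq6$ by Lemma~\ref{Pi}. As $D|_{Y\cap\Pi}$ has degree $6$, we get
$\mult_CD\leq1$.

Let $C\not\subset\Pi$. The group $\fD_5$ fixes no point of $\Pi$, and $\fA_4$
fixes only $[1:1:1:1:-4]\notin Y$. So $\deg C=10$, and $C$ meets $\Pi$
transversally in an orbit with stabilizer $\fS_3$. This stabilizer acts on a
component of $C$ through a cyclic quotient, so a $3$-cycle fixes the component
pointwise. We may assume that the component lies in the plane $z_1=z_2=z_3=s$,
where
$$
e_3=s\,\big(3(s+z_4)(s+z_5)-2s^2\big).
$$
The conic has ten translates, of total degree $20$. Hence $C=\Lambda$, and
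Lemma~\ref{cubic}(5) applies.
\end{proof}

\subsection{Orbits of points}

\begin{lemm}
No smooth point of $Y_1$ is a center.
\end{lemm}

\begin{proof}
By Lemmas~\ref{points} and~\ref{Y1curves}, the orbit of such a center has
length $5$. So it is the orbit of $[-2:3:3:3:3]$, which spans $\bP^4$. The base
locus of the cubics singular at these five points consists of the ten lines
joining them. One of the lines contains $[0:1:3:3:3]\notin Y$, so none lies in
$Y$. Intersecting $Z$ with a general such cubic and using Theorem~\ref{corti},
we get $36>5\cdot2\cdot4$, which is false.
\end{proof}

\section{The nonstandard action on the quadric threefold}\label{s6}

In this section $X=X_2$. The rational quartics $C_4$ and $C_4'$ are defined
below.

\begin{prop}\label{X2}
\begin{enumerate}
\item A curve of centers on $X_2$ is $C_4$, $C_4'$, or a smooth irreducible
curve of degree $8$ or $10$. If there is one, then some $G$-birational self-map
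of $X_2$ lowers the degree of $\cM$.
\item If no curve is a center, then the set of centers is $\varnothing$,
$\Sigma_5$ or $\Sigma_5'$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), combine Lemmas~\ref{R}, \ref{X2curves}, \ref{link4} and~\ref{link8}.
In (2), the centers avoid $C_4\cup C_4'$ by Lemma~\ref{ptsC4}. So their orbits
have length divisible by $5$, by Lemma~\ref{orbits}. By Lemmas~\ref{R}
and~\ref{degrees}, the only $G$-irreducible curves of degree at most $7$ are
$C_4$ and $C_4'$. Lemma~\ref{points} now shows that there are at most five
centers.
\end{proof}

\subsection{Small orbits and invariant surfaces}

View $V=\Sym^4U$ as the space of binary quartics. The character table gives
\begin{equation}\label{sym}
\Sym^2V=\mathbf1\oplus V_4\oplus V_5^{\oplus2},\qquad\dim(\Sym^3V)^G=2.
\end{equation}
So $X$ is the zero locus of the classical quadratic invariant, and the
invariant cubic sections of $X$ form a pencil $\cP$. The classical cubic
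invariant cuts out the surface $R\in\cP$ of quartics with a triple root. Its
normalization is the bijection
$$
\nu\colon\bP(U)\times\bP(U)\to R,\quad(l_1,l_2)\mapsto l_1^3l_2,
\qquad\nu^*H=(3,1).
$$
The singular locus of $R$ is the rational normal quartic $C_4=\{l^4\}$, the
image of the diagonal. Orbits in $R$ have length $12$, $20$, $30$ or $60$. Put
$R'=\sigma(R)$ and $C_4'=\sigma(C_4)$.

An element of order $5$ with eigenvectors $u,v\in U$ fixes four points of $X$.
The points $u^4,v^4$ lie in an orbit $\Sigma_{12}\subset C_4$, and the points
$u^3v,uv^3$ lie in an orbit $\Sigma_{12}'\subset R\setminus C_4$. The normalizer
of this subgroup of order $5$ in $G'$ permutes the four points transitively, so
$\sigma$ interchanges the two orbits. Hence $R$ is singular and $R'$ is smooth
along $\Sigma_{12}$, and the opposite holds along $\Sigma_{12}'$. In
particular, $R$ and $R'$ span $\cP$. Since $C_4$ is cut out by quadrics, the
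invariant set $C_4\cap C_4'$ has at most $8$ points, so it is empty.

\begin{lemm}\label{orbits}
The orbits in $X$ of length less than $20$ are $\Sigma_5$, $\Sigma_5'$,
$\Sigma_{12}$ and $\Sigma_{12}'$. On an invariant curve of degree less than
$18$, a general orbit has length $60$.
\end{lemm}

\begin{proof}
A stabilizer of order at least $4$ contains $\bZ/5$, $\fV$ or $\fS_3$. The
three isolated fixed points of $\fV$ in $\bP(V)$ and the unique fixed point of
$\fS_3$ are real, so they are not on $X$. This gives the first assertion. The
only curves in $X$ fixed pointwise by a nontrivial element are a smooth conic
for each involution, and two lines for each subgroup of order $3$. The two
lines are interchanged by the normalizer. So these curves form orbits of degree
$30$ and $20$.
\end{proof}

\begin{lemm}\label{R}
A $G$-irreducible curve in $R\cup R'$ other than $C_4,C_4'$ has degree at least
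$12$ and is not a curve of centers. The curve $R\cap R'$ is $G$-irreducible of
degree $18$.
\end{lemm}

\begin{proof}
We may assume that the curve lies in $R$. Let $(a,b)$ be the class of its
preimage under $\nu$. Intersecting with the diagonal gives $a+b\geq12$, so the
degree $a+3b$ is at least $12$. Both $\nu^*D$ and $\nu^*R'$ have class $(9,3)$.
Hence the curve has coefficient at most $1$ in $\nu^*D$. By the first assertion
$C_4\not\subset R'$, so $\nu^*R'$ does not contain the diagonal. It is
therefore reduced and $G$-irreducible.
\end{proof}

The next two lemmas follow the strategy of \cite[Section 6.2]{PZ}.

\begin{lemm}\label{degrees}
Let $C\not\subset R\cup R'$ be a $G$-irreducible curve of degree $d<18$. Then
$C$ lies on a member of $\cP$, and $d\in\{8,10,12,16\}$. If $d=10$, then $C$ is
disjoint from $C_4\cup C_4'$. If $d=8$ or $12$, then $C\cap(R\cup R')$ is
$\Sigma_{12}$ or $\Sigma_{12}'$, and $C$ is smooth there.
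\end{lemm}

\begin{proof}
The member of $\cP$ through a general point of $C$ contains $60>3d$ points of
$C$, so it contains $C$. The equations of $R$ and $R'$ are thus proportional on
$C$, and they cut out the same divisor. Grouping its points into orbits, we get
$$
54>3d=12a+20b+30c,\qquad a,b,c\in\bZ_{\geq0}.
$$
Here $a\geq2\mult_{\Sigma_{12}}C+2\mult_{\Sigma_{12}'}C$, because $R$ or $R'$
is singular at each of these points. In particular $a\neq1$. Also $3$ divides
$b$, so $b=0$. This leaves $(a,c)=(2,0),(0,1),(3,0),(4,0)$. When $c=1$, the
curve meets $R$ and $R'$ transversally, so it avoids their singular loci.
\end{proof}

\begin{lemm}\label{K3}
Let $S\in\cP\setminus\{R,R'\}$ contain a $G$-irreducible curve $C$ of degree
$d<18$. Then $S$ is a smooth K3 surface with $\rk\Pic(S)^G\leq2$. It contains
no orbit of length $5$ and no invariant curve of degree less than $8$.
\end{lemm}

\begin{proof}
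We have $S\cap R=S\cap R'=R\cap R'$. By Lemma~\ref{R}, Lemma~\ref{degrees}
applies to every $G$-irreducible curve of degree less than $18$ on $S$. So
invariant curves on $S$ have degree at least $8$. By \eqref{sym}, $|H|$ and
$|2H|$ have no invariant members, so $S$ is integral. Its hyperplane sections
have arithmetic genus $4$, so a curve in $\Sing(S)$ would have degree at most
$4$. Hence $S$ is normal. It is smooth along $\Sigma_{12}\cup\Sigma_{12}'$,
where exactly one of $R,R'$ is singular.

If $S$ contains an orbit of length $5$, its multiplicity there is at most $2$,
by \eqref{cremona}. As $\fA_4$ acts irreducibly on the tangent space of $X$,
these points are nodes of $S$. By Theorem~\ref{nadel} with $\Delta=0$ and
$L=H$, at most five singular points of $S$ are not Du Val. So all of them are
Du Val, and the minimal resolution $\wt S$ is a K3 surface. There are at most
$19$ singular points, so they form orbits of length $5$.

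The perfect group $G$ acts symplectically on $\wt S$. By \cite{Ni}, elements of
order $2,3,5$ have $8,6,4$ fixed points. The Lefschetz formula gives
$$
\dim H^*(\wt S,\bC)^G=\tfrac1{60}(24+15\cdot8+20\cdot6+24\cdot4)=6.
$$
Removing $H^0$, $H^4$, $H^{2,0}$ and $H^{0,2}$, we get
$\rk\Pic(\wt S)^G\leq2$, as in \cite[Section 6.7]{CS}.

Suppose that $S$ is singular, and let $F$ be the sum of the five exceptional
curves over an orbit of nodes. Then $\wt C\equiv\frac d6H-\frac a2F$ for an
integer $a\geq0$, and $\wt C^2=d^2/6-5a^2/2$ is an integer. So $d=12$ and $a$
is even. Then $\wt C+\frac a2F$ is an invariant member of $|2H|$. As
$H^0(\wt S,2H)=H^0(X,2H)$, this contradicts \eqref{sym}.
\end{proof}

\subsection{Invariant curves}

By Riemann--Roch, a class $L$ of positive degree on a K3 surface is effective
if $L^2\geq-2$.

\begin{lemm}\label{nef}
Let $S$ be as in Lemma~\ref{K3}, and let $A\in\Pic(S)^G$ be nonzero.
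\begin{enumerate}
\item If $\deg A\leq2$, then $A$ is not effective.
\item If $\deg A\leq10$ and $A$ is big, then $A$ is nef.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Lines and conics on $S$ do not move. So $|A|$ would consist of one
invariant divisor, of degree less than $8$.

(2) Suppose that $A$ is not nef. Its Zariski decomposition is invariant. Since
$\rk\Pic(S)^G\leq2$, it has the form $A=A_+ +tN$, where $t>0$ and
$N=N_1+\dots+N_k$ is one orbit of $(-2)$-curves. We have
$N\cdot N_i\in\{-1,-2\}$, and $A\cdot N_i=tN\cdot N_i$ is an integer. Also
$\deg N\geq8$ and $t\deg N<10$. So $t=\frac12$ or $t=1$.

The class $A-N$ is nonzero and has degree at most $2$, so it is not effective.
This rules out $t=1$, for then $A-N=A_+$ would be nef and big. Thus
$t=\frac12$ and $N^2=-2k$. It also shows that $A$ is not effective, since
$A\cdot N_i<0$. Hence $A_+^2-k/2=A^2\leq-4$, and $k>8$. As $\deg N<20$, the
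$N_i$ are lines and $k\in\{10,12,15\}$.

The class $2H+N$ is orthogonal to $N$, and has degree $12+k$ and square
$2(12+k)$. The integral class $2A_+$ is proportional to it, and has degree $s$
with $0<s\leq20-k$. Its square $2s^2/(12+k)$ is even, so $12+k$ divides $s^2$.
For $k=10,12,15$, this makes $s$ divisible by $22,12,9$ respectively, a
contradiction.
\end{proof}

\begin{lemm}\label{X2curves}
Let $C\not\subset R\cup R'$ be a curve of centers, and let $S\in\cP$ contain
it. Then $C$ is smooth and irreducible, of degree $8$ or $10$. The class
$A=3H-C$ on $S$ is nef, and $A^2=4$.
\end{lemm}

\begin{proof}
Put $d=\deg C$. Since $C$ has coefficient greater than $1$ in
$D|_S\equiv3H$, the class $A$ is big. It has degree $18-d\leq10$, so it is nef
by Lemma~\ref{nef}. By the Hodge index theorem, the even number
$A^2=54-6d+C^2$ satisfies
$$
0<A^2\leq(18-d)^2/6.
$$
This excludes $d=16$.

Let $\widehat C$ be the normalization of $C$, and $\delta$ the sum of the delta
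invariants of $C$. By adjunction, $C^2=2\delta-\chi_{\rm top}(\widehat C)$. By
Lemmas~\ref{orbits}, \ref{degrees} and~\ref{K3}, the singular points of $C$
form orbits of length $20$, $30$ or $60$. So $5$ divides $\delta$. Modulo $5$,
the number $\chi_{\rm top}(\widehat C)$ equals the number of points of
$\widehat C$ fixed by an element of order $5$. By Lemma~\ref{degrees}, this is
$2,0,2$ for $d=8,10,12$. Therefore $A^2\equiv4,4,0\pmod{10}$ in these three
cases.

It follows that $d\neq12$, and that $A^2=4$ unless $d=8$ and $A^2=14$. In the
latter case $C-H$ has degree $2$ and square $-2$, contrary to
Lemma~\ref{nef}(1). So $(d,C^2)$ is $(8,-2)$ or $(10,10)$.

Now $2\delta\leq C^2+2d\leq30$, so $C$ is smooth. If it were reducible, it
would consist of at least five disjoint lines or conics, and $C^2\leq-10$.
\end{proof}

We now untwist the remaining curves. The first map sends a binary quartic to
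its Hessian.

\begin{lemm}\label{link4}
If $C_4$ or $C_4'$ is a center, then a $G$-birational self-map of $X$ lowers
the degree of $\cM$.
\end{lemm}

\begin{proof}
By symmetry, consider $C_4$. Let $E$ be the exceptional divisor of its blowup.
The system $|2H-E|$ is free, and its space of sections is $\Sym^4U$, because
$\Sym^2V=\Sym^8U\oplus\Sym^4U\oplus\mathbf1$. By \eqref{blow}, $(2H-E)^3=2$. So
the system maps $X$ birationally onto an invariant quadric in $\bP(V)$, which
must be $X$. With $m=\mult_{C_4}D>1$, the image of $D$ has degree
$(3H-mE)\cdot(2H-E)^2=12-6m$. This is less than $D\cdot H^2=6$.
\end{proof}

The other two links occur in the tables of \cite{CM}. We identify their targets
directly, by a variant of the method of Takeuchi \cite{Ta}.

\begin{lemm}\label{link8}
Let $C$ be as in Lemma~\ref{X2curves}, and let $\wt X\to X$ be its blowup. Then
$-K_{\wt X}$ is nef, and a $G$-birational self-map of $X$ lowers the degree of
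$\cM$. If $C$ is $G'$-invariant, then this map is $G'$-birational.
\end{lemm}

\begin{proof}
Put $d=\deg C$ and $m=\mult_CD>1$, and let $E$ be the exceptional divisor. The
surface $\wt S\simeq S$ is a member of $|-K_{\wt X}|$, and $-K_{\wt X}=3H-E$
restricts to it as $A$. We write $A$ for $-K_{\wt X}$ as well. By
Lemma~\ref{X2curves}, it is nef and $A^3=4$.

An $A$-trivial curve meets $E$ positively, so it meets $\wt D\equiv A-(m-1)E$
negatively. As $\cM$ is mobile, there are finitely many such curves. Let
$\wt X\dashrightarrow X^+$ be their flop, or the identity if there are none.
The threefold $X^+$ is smooth \cite{Ko}. Let $\psi\colon X^+\to X'$ contract
its other extremal ray, which is $K$-negative. These steps are canonical, so
they are equivariant for any group preserving $X$ and $C$.

The form $\langle L_1,L_2\rangle=A\cdot L_1\cdot L_2$ on the Picard group is
unchanged by the flop, since a multiple of $A$ has a member disjoint from the
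flopping curves. In the basis $H,A$ we have $\langle H,H\rangle=6$,
$\langle H,A\rangle=18-d$ and $\langle A,A\rangle=4$. So the form is even, and
a class $L=iH+jA$ satisfies
\begin{equation}\label{disc}
\langle L,A\rangle^2-4\langle L,L\rangle=i^2\theta,
\qquad\theta=(18-d)^2-24\in\{76,40\}.
\end{equation}
We go through Mori's list of extremal contractions \cite{Mo}.
\begin{itemize}
\item A fibre $L$ of a del Pezzo fibration has $\langle L,L\rangle=0$ and
$\langle L,A\rangle>0$. But $\theta$ is not a square.
\item For a conic bundle, $X'=\bP^2$, and the pullback $L$ of a line has
$\langle L,L\rangle=2$. But $8$ is not a square modulo $19$ or modulo $5$.
\item A divisor $L$ contracted to a point has $\langle L,L\rangle=-2$ and
$\langle L,A\rangle\in\{1,2,4\}$. The left side of \eqref{disc} is then
positive and less than $\theta$.
\end{itemize}
So $X'$ is a smooth Fano threefold of Picard rank one, and $\psi$ blows up a
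smooth irreducible curve $\Gamma$, with exceptional divisor $F$.

Let $r'$ be the index of $X'$, and $L$ the pullback of the ample generator.
Then $A=r'L-F$, so $L,A$ is a basis and $i=\pm1$. By the classification of Fano
threefolds \cite{IP}, $r'\leq4$ and $\langle L,L\rangle=r'L^3\leq22$. By
\eqref{disc}, this even number becomes a square on adding $\theta/4=19$ or
$10$. Hence $r'L^3=6$ and $\langle L,A\rangle=18-d$. Now
$$
-2\leq2g(\Gamma)-2=\langle F,F\rangle=6r'^2-2r'(18-d)+4
$$
excludes $r'=1,2$. So $r'=3$ and $X'$ is a quadric.

The curve $\Gamma$ has degree $18-\langle L,A\rangle=d$. It spans $\bP^4$,
because $A$ is nef and $\langle L-F,A\rangle=4-2(18-d)<0$. So $G$ acts
faithfully on $\Gamma$. As $d<12$, there is no invariant hyperplane. Thus $X'$
is $G$-isomorphic to $X_2$. By Schur's lemma, the normalizer of $G$ in
$\mathsf{PGL}(V_5)$ is $G'$, which gives the assertion about $G'$.

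Finally, $\psi$ does not contract the strict transform of $E$. Otherwise $L=H$,
whereas $H$ is negative on flopped curves and, if there is no flop, defines a
different contraction. So the image of $D\equiv A-(m-1)E$ has smaller degree
than $-K_{X'}$.
\end{proof}

\subsection{Points on the quartic curves}

The following argument is essentially that of \cite[Section 6.3]{PZ}.

\begin{lemm}\label{ptsC4}
If $C_4$ is not a center, then no point of $C_4$ is a center. The same is true
for $C_4'$.
\end{lemm}

\begin{proof}
Put $m=\mult_{C_4}D\leq1$, and blow up $C_4$, with exceptional divisor $E$.
Suppose that $P\in C_4$ is a center, and let $f\subset E$ be the fibre over
$P$. Then $(\wt X,\wt D)$ has a non-canonical center in $f$. So $(E,\wt D|_E)$
is not log canonical at some point of $f$.

Write $\wt D|_E=bf+\Delta$, where $\Delta$ does not contain $f$. The fibre $f$
has at least $12$ translates, and $2H-E$ is nef of degree $1$ on $f$. Hence
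$$
12b\leq\wt D\cdot E\cdot(2H-E)=12-2m.
$$
So $b\leq1$. As $\Delta\cdot f=m\leq1$, Theorem~\ref{adj} shows that
$(E,f+\Delta)$ is log canonical along $f$, a contradiction.
\end{proof}

\section{The nonstandard action on the cubic threefold}\label{s7}

In this section $Y=Y_2$. We regard $X_2$ as the invariant quadric in the same
space $\bP(V_5)$.

\begin{prop}\label{Y2}
Every center on $Y_2$ is a singular point.
\end{prop}

\begin{proof}
Smooth points are excluded by Lemmas~\ref{cubic}(2), \ref{points}
and~\ref{Y2deg}. Curves are excluded by Lemma~\ref{Y2curves}.
\end{proof}

\subsection{Invariant curves of low degree}

\begin{lemm}\label{Y2deg}
Let $C\neq\Lambda$ be a $G$-irreducible curve in $Y$ of degree $d<12$. Then $C$
avoids $\Sing(Y)$, it is not contained in $X_2$, and $d\in\{6,10\}$.
\end{lemm}

\begin{proof}
The quartics $\prod_{j\neq i}z_j$ vanish to order at least $3$ at the five
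singular points, and their base locus in $Y$ is $\Lambda$. So
$15\mult_PC\leq4d\leq44$ for $P\in\Sing(Y)$. If $P\in C$, then $C$ has at most
two branches at $P$, and $\fA_4$ preserves each of them. It acts on a branch
through a cyclic quotient, so $\fV$ fixes a component of $C$ pointwise. This
component is $\ell$, contrary to Lemma~\ref{cubic}(3).

The surface $Y\cap X_2\in\cP$ contains the orbit $\Sing(Y)$ of length $5$. So
it differs from $R$ and $R'$, and it does not contain $C$, by Lemma~\ref{K3}.
Thus $2d=C\cdot X_2\leq22$ is a sum of orbit lengths, each at least $12$ by
Lemma~\ref{cubic}(2). This gives $2d=12$ or $20$.
\end{proof}

\subsection{Curves of centers}

Applying Nadel vanishing to a multiple of $D$ in order to study invariant
curves is a technique of \cite{CS}. We combine it with Castelnuovo--Mumford
regularity.

\begin{lemm}\label{Y2curves}
No curve in $Y_2$ is a center.
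\end{lemm}

\begin{proof}
Let $C$ be a curve of centers, of degree $d$. By Lemma~\ref{cubic}(5),
Lemma~\ref{Y2deg} applies to $C$. Let $c$ be the largest number such that
$(Y,cD)$ is log canonical outside a finite set. Then $c\leq2/\mult_CD<2$. Let
$C^*$ be the union of the curves in the non-klt locus of $(Y,cD)$. The cycle
$Z$ has multiplicity greater than $1$ along $C$, and also along $C^*$, by
Theorem~\ref{corti} applied to $2D$. So $\deg(C\cup C^*)<12$. Every invariant
curve has degree at least $6$, hence $C^*=C$.

The multiplier ideal of a log canonical pair is radical. So the multiplier
ideal of $(Y,cD)$ has finite colength in the ideal sheaf $\cI_C$ of $C$ in $Y$.
Theorem~\ref{nadel} then gives
$$
H^i(Y,\cI_C(k))=0\qquad\text{for }i>0,\ k\geq2.
$$
Also $H^3(\cI_C(1))=H^3(\cO_Y(1))=0$. Thus $\cI_C$ is $4$-regular, and
$\cI_C(4)$ is globally generated. Moreover, $h=h_C(2)$ satisfies
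$$
h=\chi(\cO_C(2))=2d+\chi(\cO_C).
$$
By \eqref{growth}, $h\geq8$. Since $C\not\subset X_2$, it follows from
\eqref{sym} that either $h=15$ or $h\leq11$. The normalization of $C$ has at
most $d$ components, so the sum $\delta$ of the delta invariants of $C$
satisfies
$$
\delta\leq d-\chi(\cO_C)=3d-h.
$$
Recall that every orbit in $C$ has length at least $12$.

Let $d=6$. Then $\delta\leq10$, so $C$ is smooth. Six disjoint lines would give
$h=18$, so $C$ is irreducible, of genus $13-h$. Hence $h\leq11$ and the genus
is at least $2$. By Castelnuovo's bound for sextics spanning $\bP^4$, it equals
$2$. The six Weierstrass points then form an invariant set, which is
impossible.

Let $d=10$, and suppose first that $h\leq11$. Then $C$ lies on at least four
independent quadrics in $\bP^4$. They have no fixed component, as there is no
invariant hyperplane. Since $d>2^3$, their base locus contains surfaces, of
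total degree at most $4$. Each of these surfaces is invariant, so it spans
$\bP^4$. But an irreducible surface spanning $\bP^4$ lies on at most three
independent quadrics, as one sees from a general plane section.

So $h=15$, $\chi(\cO_C)=-5$ and $\delta\leq15$. Every singular point of $C$ has
delta invariant $1$, so it is a node or a cusp, and $C$ is a local complete
intersection. Blow up $C$, with exceptional divisor $E$. The powers of $\cI_C$
have no embedded points, so the strict transform of $D$ is mobile of class
$2H-mE$, where $m=\mult_CD>1$. The class $4H-E$ is nef. Now \eqref{blow} gives
the contradiction
$$
0\leq(2H-mE)^2\cdot(4H-E)=48-40m-10m^2<0.\qedhere
$$
\end{proof}

\section{Proof of Theorems \ref{main1}, \ref{main2} and \ref{main3}}\label{s8}

\subsection{The $\fA_5$-actions}

\begin{proof}[Proof of Theorems~\ref{main1} and~\ref{main2}]
By Section~\ref{s3}, $X_i$ and $Y_i$ are $G$-birational $G$-Mori fibre spaces.
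Let $T\to B$ be any $G$-Mori fibre space that is $G$-birational to them, and
fix $\cM_T$ as in Theorem~\ref{NF}. Among the $G$-birational maps $f$ from $T$
to $X_i$ or $Y_i$, choose one for which $\cM=f_*\cM_T$ has the least normalized
degree. This is possible because normalized degrees lie in $\frac16\bZ_{>0}$.

By minimality and Proposition~\ref{X2}(1), no curve in $X_2$ is a center. By
Propositions~\ref{X1}, \ref{Y1}, \ref{X2}(2) and~\ref{Y2}, every center is then
a point of $\Sigma_5$, $\Sigma_5'$ or $\Sing(Y_i)$. By minimality and
Lemma~\ref{untwist5}, there are no centers at all. Theorem~\ref{NF} shows that
$B$ is a point and $f$ is an isomorphism.
\end{proof}

\subsection{The nonstandard $\fS_5$-action}

Now let $\cM$ be a $G'$-invariant mobile system on $X=X_2$. The results of
Section~\ref{s6} apply to it, and $\sigma$ permutes its centers.

\begin{lemm}\label{no8}
There is no curve of centers of degree $8$.
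\end{lemm}

\begin{proof}
Let $C\subset S\in\cP$ be such a curve, and put $C'=\sigma(C)$ and
$m=\mult_CD$. If $C'\subset S$, then $3H-C-C'$ is a big class of degree $2$ on
$S$. It is nef by Lemma~\ref{nef}(2), hence effective, contrary to
Lemma~\ref{nef}(1).

So $C'\not\subset S$. By Lemma~\ref{degrees}, $C'$ contains the orbit of length
$12$ that $C$ misses, and this orbit lies in $S$. On the blowup of $C$ we
therefore have $\wt S\cdot\wt C'\geq12$. As $\wt S$ is nef by
Lemma~\ref{link8}, we get the contradiction
$$
12m^2\leq\wt S\cdot\wt D^2=54-48m-2m^2<4.\qedhere
$$
\end{proof}

The involution in the next lemma was found in \cite[Section 8.2]{PZ}.

\begin{lemm}\label{link44}
If $C_4$ and $C_4'$ are centers, then a $G'$-birational involution of $X$
lowers the degree of $\cM$.
\end{lemm}

\begin{proof}
Blow up the two disjoint curves, with exceptional divisors $E$ and $E'$. Let
$A=3H-E-E'$ be the anticanonical class. By \eqref{blow},
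$$
A^3=2,\qquad H\cdot A^2=10,\qquad E\cdot A^2=E'\cdot A^2=14.
$$
Also $h^0(A)\geq30-13-13=4$. We claim that $|A|$ is free.

It has no fixed component. Indeed, $|H|$ and $|2H|$ have no invariant members,
and two cubic sections that meet in a curve of degree $18$ cannot both be
singular along $C_4\cup C_4'$. So the base curves of $|A|$ have total degree at
most $10$ with respect to $H$, and at most $12$ with respect to the nef class
$$
L=A+H=(2H-E)+(2H-E').
$$
Let $\Gamma$ be a $G$-irreducible base curve. If $\Gamma\subset E$, then it
dominates $C_4$ or consists of at least $12$ fibres. So $L\cdot\Gamma\geq8$,
and $L\cdot(\Gamma+\sigma\Gamma)\geq16$. The case $\Gamma\subset E'$ is
symmetric. Otherwise, by Lemmas~\ref{R} and~\ref{degrees}, $\Gamma$ has degree
$8$ or $10$ and misses $E$ or $E'$. Then $L\cdot\Gamma\geq2H\cdot\Gamma\geq16$.
Hence the base locus is finite. It is invariant and has at most $A^3=2$ points,
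so it is empty.

By Kawamata--Viehweg vanishing and Riemann--Roch, $h^0(A)=A^3/2+3=4$. So $|A|$
defines a morphism $\rho$ of degree $2$ onto $\bP^3$. Its birational covering
involution $\iota$ commutes with $G'$. Put $m=\mult_{C_4}D>1$. For general
$M\in\cM$, the divisor $\rho_*\wt M$ has degree
$$
s=\wt M\cdot A^2=\frac n3(30-28m)<\frac{2n}3.
$$
Its pullback lies in $|sA|$ and contains $\wt M+\iota_*\wt M$. So if
$\iota_*\cM\subset|n'H|$, then $n+n'\leq3s<2n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Given a $G'$-Mori fibre space $T\to B$, choose a $G'$-birational map
$f\colon T\dashrightarrow X_2$ for which $\cM=f_*\cM_T$ has the least degree.
By Proposition~\ref{X2}(1) and Lemmas~\ref{no8} and~\ref{link44}, a curve of
centers has degree $10$. It is $G'$-invariant, since the curves that are
centers have total degree less than $18$. Lemma~\ref{link8} then contradicts
minimality. So no curve is a center. Neither $\Sigma_5$ nor $\Sigma_5'$ is
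$G'$-invariant, so by Proposition~\ref{X2}(2) there are no centers.
Theorem~\ref{NF} completes the proof.
\end{proof}

\begin{rema}\label{noS5}
In \cite[Section 8.2]{PZ}, the orbits $\Sigma_5$ and $\Sigma_5'$ are said to be
$G'$-invariant, and this is why $Y_2$ appears in \cite[Theorem 1.3]{PZ}. We saw
in Section~\ref{s3} that $\sigma$ interchanges them. Only one of them lies on
$Y_2$, by Lemma~\ref{cubic}. Automorphisms of $Y_2$ are linear, and the
normalizer of $G$ in $\mathsf{PGL}(V_5)$ is $G'$. So the $G$-action on $Y_2$
does not extend to $\fS_5$.
\end{rema}

\end{document}
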